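\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ch}[1]{\mathsf{#1}}
\newcommand{\yhat}{\hat{\mathsf{y}}}
\newcommand{\xbar}{\bar{\mathsf{x}}}
\newcommand{\ybar}{\bar{\mathsf{y}}}
\newcommand{\vc}{\circledast}
\newcommand{\cc}{\boxast}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Info}{\mathrm{I}}
\newcommand{\Bh}{\mathfrak{B}}
\newcommand{\Err}{\mathfrak{E}}
\newcommand{\ged}{\ge_{\mathrm{d}}}
\newcommand{\gen}{\ge_{\mathrm{n}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bj}{\mathbf{j}}
\allowdisplaybreaks

\begin{document}
\title{Min-Sum and Finite-Precision Decoding of Low-Density Parity-Check Codes Achieve Capacity Only on the Erasure Channel}
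\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether low-density parity-check codes can approach capacity under the message-passing rules used in practice. We prove that they cannot on any binary memoryless symmetric channel other than the erasure channel. Under density evolution, min-sum decoding with any scaling, offset or saturation succeeds only at design rates that lie a fixed distance below capacity. The same holds for every decoder with a message alphabet of fixed size. The gap is uniform over all unpunctured Tanner graphs, with no restriction on the degrees.

We also determine the precision required on the Gaussian channel. The smallest gap to capacity attainable with $q$ message levels lies between constant multiples of $q^{-2}$ and $q^{-2}\ln^3 q$. Hence $\frac12\log_2(1/\delta)+O(\log\log(1/\delta))$ bits per message are necessary and sufficient at gap $\delta$.
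\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes achieve the capacity of every binary memoryless symmetric (BMS) channel under belief propagation (BP) \cite{KRU13}. The decoder in that theorem exchanges real numbers and evaluates the check node rule exactly. An implemented decoder stores each log-likelihood ratio (LLR) in a few bits, and it usually replaces the check node rule by a variant of min-sum. For a given code these simplifications lower the threshold. The designer is free, however, to fit the code to the decoder, and doing so recovers a good part of the loss. On the binary erasure channel (BEC) there is no loss at all. It is therefore natural to ask whether some choice of code recovers all of the loss on other channels.

Two forms of this question have been posed. Bhattad, Rathi and Urbanke \cite{BRU07} optimized degree distributions for min-sum on the Gaussian channel and found gaps to capacity between $0.4$ and $1$ dB. They asked whether a gap is inherent in min-sum and, if so, for an information-theoretic explanation. Kudekar, Richardson and Iyengar \cite{KRI14} analyzed BP with saturated messages. They asked for a joint analysis of saturation and quantization, and for the scaling of the required precision with the gap to capacity.

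We show that a gap is inherent. For every BMS channel that is not an erasure channel there is a $\kappa>0$ such that density evolution for min-sum fails at all design rates above $C-\kappa$, where $C$ is the capacity. A single $\kappa$ serves for all degree distributions, all protographs and all spatially coupled constructions without punctured nodes. It also serves for all scalings and offsets, even when these are tuned to the edge and the iteration. The same conclusion holds for arbitrary decoders with $q$ message levels, with $\kappa$ depending on $q$ (Theorem~\ref{thm:main}).

For the Gaussian channel we find the dependence on $q$ up to a logarithmic factor. Every $q$-level decoder has a gap of order at least $q^{-2}$ (Theorem~\ref{thm:lower}). A saturated and uniformly quantized BP decoder on a coupled code attains a gap of order $q^{-2}\ln^3q$ (Theorem~\ref{thm:upper}).

The proof of the first result has to overcome three obstacles. Density evolution for these decoders is not monotone in the iteration. The degrees must grow as the rate approaches capacity, so no estimate may depend on them. Finally, a coarse rule need not lose anything in a single step: a check node whose inputs come straight from a binary symmetric channel (BSC) is computed exactly with one-bit messages. We replace the decoder by a monotone process that dominates it, and we prove an area inequality that charges the losses of this process to the gap to capacity. The inequality forces many check nodes of a near-capacity code to pass through a stage in which many of their inputs have many distinct reliabilities. A counting argument then shows that no coarse rule combines such inputs without loss.

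\subsection{Related Work}
Density evolution for general message-passing decoders is due to Richardson and Urbanke \cite{RiU01}. It has been used to compute and optimize thresholds for modified min-sum rules \cite{Chen05,BRU07} and for coarsely quantized decoders \cite{LPK10,BY20}. The analysis in \cite{KRI14} fixes the ensemble and shows, for variable degrees at least three, that a large enough saturation level costs little in threshold. These works do not give a converse over all ensembles. The known converses on parity-check density \cite{SaU03} hold for any decoder, and the gap they give vanishes as the degrees grow.

Related results are known in two other models. For polar codes, Hassani and Urbanke \cite{HaU12} showed that $O(\log(1/\delta))$ bits of precision suffice at gap $\delta$. Chisnevski, Tal and Shamai \cite{CTS25} bounded the rates achievable by min-sum successive cancellation, and their upper bound is often below capacity. For broadcasting on a regular tree, Jain, Koehler, Liu and Mossel \cite{JKLM19} proved that no finite alphabet reaches the Kesten--Stigum threshold, with polynomial bounds on the distance. In both models the graph is fixed, whereas here it may be chosen to suit the decoder.

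Several of our tools have antecedents. The area inequality is a version of the matching condition \cite{AKB04,MMRU09}, written with the Bethe potential and the moment calculus used in \cite{KYMP14}. Comparison of BP messages in the less noisy order comes from \cite{RoP19,GRP20}. The partition into product sets in Lemma~\ref{lem:loss} is the rectangle method of communication complexity \cite{Yao79}. The Appendix adapts the threshold saturation arguments of \cite{KRU13,KYMP14} to noisy check nodes.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:area} proves the area inequality. Section~\ref{sec:coarse} analyzes coarse check node rules, and Section~\ref{sec:gap} derives the gap to capacity. Sections~\ref{sec:lower} and~\ref{sec:upper} give the lower and upper bounds on the precision.

\section{Channel Orders, Message Passing and Density Evolution}\label{sec:prelim}

\subsection{Symmetric Channels and Their Functionals}
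The facts recalled here can be found in \cite[Ch.~4]{RiU08} and \cite[Sec.~II]{KYMP14}. Let $\ch a$ be a BMS channel with uniform input $X\in\{\pm1\}$. We write $L$ for the LLR of its output and $T=\tanh(L/2)$ for the posterior mean of $X$. Unless stated otherwise, probabilities refer to a uniform input, so the law of $T$ is even. We identify $\ch a$ with the law of $|T|$, which can be any law on $[0,1]$. The useless and the perfect channel are $\Delta_0$ and $\Delta_\infty$, and their mixtures are the \emph{erasure channels}. The variable node convolution $\vc$ adds LLRs, and the check node convolution $\cc$ multiplies the variables $T$.

We use the functionals
\[
M_j(\ch a)=\E T^{2j},\quad M=M_1,\quad N(\ch a)=\E(1-T^2)^2,\quad
\Bh(\ch a)=\E\sqrt{1-T^2},\quad \Err(\ch a)=\tfrac12(1-\E|T|),
\]
as well as the capacity $\Info(\ch a)$ and the entropy $\Ent=1-\Info$. All are extended linearly to signed measures. Each $M_j$ is multiplicative under $\cc$, and $\Bh$ is multiplicative under $\vc$. We have $\Info=\sum_{j\ge1}\gamma_jM_j$, where the numbers $\gamma_j=1/(2j(2j-1)\ln2)$ sum to one. Put
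\[
\langle\ch a,\ch b\rangle=\Info(\ch a\cc\ch b)=\sum_j\gamma_jM_j(\ch a)M_j(\ch b).
\]
The duality rule and the standard comparisons between the functionals read
\begin{gather}
\Info(\ch a\vc\ch b)=\Info(\ch a)+\Info(\ch b)-\langle\ch a,\ch b\rangle,\label{eq:duality}\\
2\Err\le 1-M\le4\Err,\qquad 1-M\le\Ent\le\Bh\le\sqrt{1-M}.\label{eq:compare}
\end{gather}
Let $U$ and $S$ be independent samples of $|T|$ for the channels $\ch a$ and $\ch z$. Given these, $\ch a\vc\ch z$ has $|T|=|S\pm U|/(1\pm SU)$ with probability $(1\pm SU)/2$. With the convention $0/0=0$, this gives
\begin{align}
1-M(\ch a\vc\ch z)&=\E\frac{(1-S^2)(1-U^2)}{1-S^2U^2}\ge(1-M(\ch a))(1-M(\ch z)),\label{eq:mmse}\\
M(\ch a\vc\ch z)-M(\ch z)&=\E\frac{(1-S^2)^2U^2}{1-S^2U^2}=\sum_{j\ge1}\E\big[(1-S^2)^2S^{2j-2}\big]M_j(\ch a).\label{eq:gain}
\end{align}

\subsection{Degradation and the Less Noisy Order}
We write $\ch a\ged\ch b$, and say that $\ch a$ \emph{dominates} $\ch b$, if $\ch b$ is degraded with respect to $\ch a$. (This is $\ch a\prec\ch b$ in \cite{KRI14}.) It is equivalent to $\Psi_{\ch a}\ge\Psi_{\ch b}$ on $[0,1]$, where
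\[
\Psi_{\ch a}(s)=\E(|T|-s)_+=2\E(T-s)_+ .
\]
Note that $M(\ch a)=2\int_0^1\Psi_{\ch a}(s)\,ds$. The order is preserved by $\vc$, by $\cc$ and by mixing, and each $M_j$ is increasing in it. If $\ch a'\ged\ch a$, then keeping the first term of the series in \eqref{eq:gain} gives
\begin{equation}\label{eq:gainlower}
M(\ch a'\vc\ch z)-M(\ch a\vc\ch z)\ge N(\ch z)\big(M(\ch a')-M(\ch a)\big),\qquad N(\ch z)\ge(1-M(\ch z))^2 .
\end{equation}

We write $\ch a\gen\ch b$, and say that $\ch a$ is \emph{less noisy}, if $M(\ch a\vc\ch z)\ge M(\ch b\vc\ch z)$ for every BMS channel $\ch z$. This is implied by $\ch a\ged\ch b$, and it is clearly preserved by $\vc$ and by mixing. By \eqref{eq:gain} it says that $\E[T^2/(1-s^2T^2)]$ is at least as large for $\ch a$ as for $\ch b$, for all $s\in[0,1)$. That condition survives the substitution $T\mapsto uT$ for $u\in[0,1]$, so the order is preserved by $\cc$ too.

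\subsection{Decoders and Density Evolution}
Let $G$ be a Tanner graph with $n$ variable nodes, $m$ parity checks and design rate $R=1-m/n$. Every variable node is transmitted over a BMS channel $\ch c$ of capacity $C$.

\begin{definition}[Message-Passing Decoder]
A decoder runs for finitely many rounds. In each round the variable nodes send first and the check nodes second. The message that a node sends on an edge is a function of one previously received message from each of its other edges and, at a variable node, of the channel output. In the first round a variable node uses its channel output alone. At the end each bit is decided from its channel output and one message from each edge.

The functions, and the rounds from which their arguments are taken, may depend on the edge and on the round. The decoder is symmetric in the usual sense \cite{RiU01}. That is, the alphabets carry a negation, negating all inputs of a variable node negates its output, and negating one input of a check node negates its output.
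\end{definition}

We let $P_b$ be the bit error probability given by density evolution on $G$. This is the average over the variable nodes $v$ of the error probability on the computation tree of $v$, with independent channel outputs and the all-plus word sent. On that tree the law of a message and the law of its negation form a BMS channel, which we identify with the message. A lift of $G$ has the same $R$ and $P_b$, so we assume that $G$ has no parallel edges.

A rate $R_0$ is \emph{achievable} by a class of decoders if for every $\varepsilon>0$ there are a graph with $R\ge R_0-\varepsilon$ and a decoder in the class with $P_b\le\varepsilon$.

{\em Discussion:} If the girth of $G$ is large compared with the number of rounds, then $P_b$ is the true bit error probability. If density evolution converges to zero error for a standard irregular, protograph, multi-edge or coupled ensemble without puncturing, then large graphs drawn from the ensemble show that its design rate is achievable. Thus a bound on achievable rates applies to all these ensembles at once.

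\begin{definition}[Coarse Rules]\label{def:coarse}
Let $q\ge2$ and $\nu\ge0$ be integers. A function of several inputs is \emph{$(q,\nu)$-coarse} if it has the following form. Each input is assigned a \emph{label} in $\{1,\dots,q\}$ and a \emph{priority} in $[0,\infty]$, both depending only on the value and the position of that input. The output is determined by all the labels, together with the values and positions of the $\nu$ inputs of smallest priority. Ties are broken by position. A decoder is $(q,\nu)$-coarse if all its check node rules are.
\end{definition}

{\em Discussion:} The variable node rules of a coarse decoder are unrestricted. A decoder whose variable-to-check messages take at most $q$ values is $(q,0)$-coarse. Min-sum is $(2,1)$-coarse, with the sign as label and the magnitude as priority. So is any function of the min-sum output, which covers the normalized, offset and saturated versions \cite{Chen05}. Rules that use the signs and the $\nu$ smallest magnitudes \cite{GBD03} are $(2,\nu)$-coarse.

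\section{An Area Inequality for Arbitrary Tanner Graphs}\label{sec:area}
We use $a,b$ for check nodes and $u,v$ for variable nodes. Suppose that each edge carries a BMS channel $\ch y_{av}$, viewed as a check-to-variable message. Let $\ch x_{va}$ be the $\vc$-convolution of $\ch c$ with all $\ch y_{bv}$, $b\ne a$. Let $\yhat_{av}$ be the $\cc$-convolution of all $\ch x_{ua}$, $u\ne v$. Thus $\yhat_{av}$ is the message that BP would send next. Put
\[
H_v=\Ent\Big(\ch c\vc\mathop{\vc}_{a\sim v}\ch y_{av}\Big),\qquad
P_a=\prod_{v\sim a}M(\ch x_{va}),\qquad
E_a=1-P_a-\sum_{v\sim a}\big(1-M(\ch x_{va})\big)M(\yhat_{av}).
\]
For independent events with probabilities $1-M(\ch x_{va})$, the number $E_a$ is the probability that at least two occur. In particular $E_a\ge0$.

\begin{definition}[Decoding Path]
A decoding path is a family $\ch y_{av}(t)$, $t\ge0$, that is linear in $t$ between consecutive integers, starts at $\ch y_{av}(0)=\Delta_0$, is nondecreasing for $\ged$, and satisfies $\yhat_{av}(t)\ged\ch y_{av}(t)$. The \emph{loss} on an edge up to time $t$ is
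\[
D_{av}(t)=\int_0^t\big(M(\yhat_{av})-M(\ch y_{av})\big)\,dM(\ch x_{va})\ \ge0 .
\]
\end{definition}

For example, linear interpolation of the BP iterates is a decoding path.

\begin{lemma}[Area Inequality]\label{lem:area}
For every decoding path and every $t$,
\[
\gamma_1\sum_a\Big(P_a(0)+E_a(t)+\sum_{v\sim a}D_{av}(t)\Big)\le n(C-R)+\sum_vH_v(t).
\]
\end{lemma}
\begin{IEEEproof}
Consider the potential
\[
\Phi=\sum_vH_v-\sum_a\Ent\Big(\mathop{\cc}_{v\sim a}\ch x_{va}\Big)+\sum_{a\sim v}\big(\Info(\ch y_{av})-\langle\ch x_{va},\ch y_{av}\rangle\big).
\]
It is a polynomial in $t$ between consecutive integers. By \eqref{eq:duality}, the derivative of the first sum is $-\sum(\Info(\dot{\ch y}_{av})-\langle\ch x_{va},\dot{\ch y}_{av}\rangle)$. This cancels the terms containing $\dot{\ch y}$ in the derivative of the third sum. What remains is
\[
\dot\Phi=\sum_{a\sim v}\langle\yhat_{av}-\ch y_{av},\dot{\ch x}_{va}\rangle .
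\]
All moments $M_j$ of both arguments are nonnegative. Keeping only $j=1$ gives $\Phi(t)-\Phi(0)\ge\gamma_1\sum D_{av}(t)$.

At time zero the third sum vanishes. Since $n\Ent(\ch c)-m=-n(C-R)$ and $\Info\ge\gamma_1M$, we get $\Phi(0)\ge-n(C-R)+\gamma_1\sum_aP_a(0)$. At time $t$ we have
\[
\sum_vH_v-\Phi=\sum_a\sum_j\gamma_j\Big[1-\prod_{v\sim a}M_j(\ch x_{va})-\sum_{v\sim a}\big(1-M_j(\ch x_{va})\big)M_j(\ch y_{av})\Big].
\]
Replacing $\ch y_{av}$ by $\yhat_{av}$ can only decrease a bracket. The bracket then becomes the probability that at least two of some independent events occur, and for $j=1$ it becomes $E_a$. Hence $\Phi(t)\le\sum_vH_v(t)-\gamma_1\sum_aE_a(t)$. The three estimates together give the lemma.
\end{IEEEproof}

{\em Discussion:} The degrees do not appear in the inequality. A deficit in a check message is charged to the gap $C-R$ only while the opposite message on the same edge is improving. We must therefore show that a coarse rule loses information at those particular times.

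\section{Analysis of Coarse Check Node Rules}\label{sec:coarse}
Throughout this section $q$ and $\nu$ are fixed.

\subsection{The Envelope of All Coarse Rules}
Let $\ch x_1,\dots,\ch x_d$ be BMS channels with independent uniform inputs $X_i$, outputs $Z_i$ and posterior means $T_i$. We include in each $Z_i$ an independent uniform random variable, so that functions of $Z_i$ may be randomized. Put $X=\prod X_i$, $T=\prod T_i$ and $\yhat=\ch x_1\cc\cdots\cc\ch x_d$. Call an event $\cA$ \emph{admissible} if $\Prob(\cA)\le\frac12$ and its indicator is a $(q,\nu)$-coarse function of $Z_1,\dots,Z_d$. For $s\in[0,1]$ define
\begin{equation}\label{eq:envelope}
\Psi(s)=\sup_{\cA\text{ admissible}}2\E[(X-s)1_{\cA}]=\sup_{\cA\text{ admissible}}2\E[(T-s)1_{\cA}].
\end{equation}

\begin{lemma}[Envelope]\label{lem:envelope}
There is a BMS channel $\ch e$ with $\Psi_{\ch e}=\Psi$. It has the following properties.
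\begin{enumerate}[(i)]
\item $\yhat\ged\ch e$ and $\Err(\ch e)=\Err(\yhat)$.
\item $\ch e$ is nondecreasing in each $\ch x_i$ for the order $\ged$.
\item $\ch e$ dominates the output of every symmetric $(q,\nu)$-coarse check rule whose inputs are independent messages dominated by $\ch x_1,\dots,\ch x_d$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The function $\Psi$ is a supremum of affine functions with slopes in $[-1,0]$, so it is convex, nonincreasing and $1$-Lipschitz. Also $0\le\Psi\le\Psi_{\yhat}$, so $\Psi(1)=0$. Hence $-\Psi'(s+)$ is the tail function of a law on $[0,1]$. This law is $\ch e$, and $\yhat\ged\ch e$.

Take the hard decision on each $Z_i$, with fair ties, and let $\cA$ be the event that the product of these decisions is $+1$. This event is admissible and $2\E[X1_{\cA}]=\E|T|$. Thus $\Psi(0)=\Psi_{\yhat}(0)$, which completes (i).

The output of a degraded channel is a function of $Z_i$. So degrading an input shrinks the family of admissible events, and the first form in \eqref{eq:envelope} gives (ii).

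For (iii), realize the messages as functions of the $Z_i$, and let $Y$ be the output of the rule. By symmetry, the channel from $X$ to $Y$ is the outgoing message. The event $\cA=\{\E[X|Y]>s\}$ is admissible, and $2\E[(X-s)1_{\cA}]=2\E(\E[X|Y]-s)_+$.
\end{IEEEproof}

For $d=0$ we set $\ch e=\yhat=\Delta_\infty$. We write $\ch e_{av}$ for the envelope of the channels $\ch x_{ua}$, $u\ne v$.

\begin{definition}[Comparison Path]
Start from $\ch y_{av}(0)=\Delta_0$ and visit the variable nodes in a fixed cyclic order, forever, one node per unit of time. During a visit to $v$ over $[t,t+1]$, move each $\ch y_{av}$ linearly to
\begin{equation}\label{eq:update}
\ch y_{av}(t+1)=\tfrac12\yhat_{av}(t)+\tfrac12\ch e_{av}(t),
\end{equation}
and leave the messages into all other variable nodes unchanged.
\end{definition}

During a visit to $v$, the channels $\yhat_{av}$ and $\ch e_{av}$ are constant, and only the $\ch x$-messages leaving $v$ change.

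\begin{lemma}\label{lem:path}
The comparison path is a decoding path. If some $(q,\nu)$-coarse decoder on $G$ has error probability $P_b$, then $\sum_vH_v(t)\le nh_2(P_b)$ for all large $t$, where $h_2$ is the binary entropy function.
\end{lemma}
\begin{IEEEproof}
Suppose the path is nondecreasing up to time $t$. By Lemma~\ref{lem:envelope}, the right side of \eqref{eq:update} dominates its value at the previous visit, and it is dominated by $\yhat_{av}(t)$. The first claim follows by induction.

We claim next that after $\ell$ cycles, $\ch y_{av}$ dominates every message sent by the decoder from $a$ to $v$ in its first $\ell$ rounds. If this holds for $\ell-1$, then throughout cycle $\ell$ the $\ch x$-messages dominate the variable node messages of the first $\ell$ rounds. Lemma~\ref{lem:envelope}(i) and (iii) then give the claim for $\ell$. Fano's inequality and the concavity of $h_2$ finish the proof.
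\end{IEEEproof}

{\em Discussion:} The path does not depend on the decoder. The second term in \eqref{eq:update} retains half of the loss that all coarse rules share. The first term ensures that every updated message contains an exact BP output as a component, and this lets us describe its law.

\subsection{Variable Node Analysis}
From here to the end of Section~\ref{sec:gap}, the channel $\ch c$ is not an erasure channel. Let $U$ be a sample of $|T|$ for $\ch c$, let $k$ be a large integer, and set
\[
\mu=M(\ch c)>0,\qquad\alpha=\tfrac14\E[U^2(1-U^2)]>0,\qquad A_1=\frac{160}{\mu\Ent(\ch c)},\qquad\theta=e^{-A_1k}.
\]
Constants implied by $O(\cdot)$ depend only on $\ch c$. How large $k$ must be depends only on $\ch c$ and $\nu$.

Call $\ch y_{av}(t)$ \emph{strong} if $M(\ch y_{av}(t))\ge\theta/4$. At an integer time $t$, call $\ch x_{va}(t)$ \emph{rich} if $1-M(\ch x_{va}(t))\ge\theta^2$ and at least $4k$ of the messages $\ch y_{bv}(t)$, $b\ne a$, are strong.

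\begin{lemma}[Rich Messages Have Many Reliabilities]\label{lem:rich}
There is a constant $A_2\ge1$, depending only on $\ch c$, such that the following holds with $\epsilon=e^{-A_2k}$. For every rich message there are numbers $0\le u_1<\dots<u_k\le A_2k$ with $u_{j+1}-u_j\ge\epsilon$ and
\[
\Prob\{T>0,\ |u_j+\ln T|\le\epsilon^2\}\ge e^{-O(k^2)}\qquad(1\le j\le k).
\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: BP outputs are far from erasure channels.} Consider any channel $\ch x=\ch c\vc\ch z$, with magnitudes $U$ and $S$ as in \eqref{eq:mmse}. The two signs agree with probability $(1+SU)/2$. In that case $|T|\ge U$ and $1-T^2=(1-S^2)(1-U^2)/(1+SU)^2$. Therefore
\[
M(\ch x)-M_2(\ch x)=\E[T^2(1-T^2)]\ge\alpha(1-M(\ch z))\ge\alpha(1-M(\ch x)).
\]
Since $1/M-1\ge\ln(1/M)$, we get $M_2\le M(1-\alpha\ln(1/M))\le M^{1+\alpha}$. The inequality $M_2\le M^{1+\alpha}$ is preserved by $\cc$. So every $\yhat_{av}$ satisfies
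\begin{equation}\label{eq:soft}
\E[T^2(1-T^2)]\ge M(1-M^\alpha)\ge\alpha M(1-M).
\end{equation}

\emph{Step 2: many inputs take moderate values.} Let $\ch x$ be rich. By \eqref{eq:compare}, $\Bh(\ch x)\ge e^{-2A_1k}$. As $\Bh$ is multiplicative, at least $2k$ of the strong inputs have $\Bh\ge e^{-A_1}$. Let $\ch y$ be one of them. It equals $\frac12\yhat+\frac12\ch e$, with $\yhat$ and $\ch e$ taken at its last update. We have $M(\yhat)\ge\theta/4$. By Lemma~\ref{lem:envelope}(i) and \eqref{eq:compare},
\[
1-M(\yhat)\ge2\Err(\ch y)\ge\tfrac12(1-M(\ch y))\ge\tfrac12e^{-2A_1}.
\]
Put $\alpha_1=\alpha e^{-2A_1}/6$. For $\yhat$, the left side of \eqref{eq:soft} is at least $3\alpha_1M(\yhat)$. Each of the events $T^2<\alpha_1M(\yhat)$ and $1-T^2<\alpha_1$ contributes at most $\alpha_1M(\yhat)$ to it. Hence, under $\ch y$,
\[
\Prob\{\alpha_1\theta/4\le T^2\le1-\alpha_1\}\ge\alpha_1\theta/8 .
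\]
Let $L_1,\dots,L_{2k}$ be the LLRs of $2k$ such inputs. We have shown that each $|L_i|$ lies in a fixed interval $[e^{-O(k)},O(1)]$ with probability at least $e^{-O(k)}$.

Let $L_0$ be the sum of the channel LLR and the remaining inputs. The corresponding channel is dominated by $\ch x$, so it has $1-M\ge\theta^2$. Since $1-T^2\le4e^{-|L|}$, we have $|L_0|\le\ln(8/\theta^2)$ with probability at least $\theta^2/2$.

\emph{Step 3: changing signs.} Let $\xi=e^{-A_3k}$, with $A_3$ chosen below. By the pigeonhole principle there are numbers $\ell_i$, in the intervals just found, with $\Prob\{\big||L_i|-\ell_i\big|\le\xi\}\ge e^{-O(k)}$ for $0\le i\le2k$. Renumber so that $\ell_1\ge\dots\ge\ell_{2k}$, and put
\[
\lambda_j=\ell_0+\sum_{i=1}^{k+j}\ell_i-\sum_{i=k+j+1}^{2k}\ell_i\qquad(0\le j\le k).
\]
Then $\lambda_0\ge0$ and $\lambda_j-\lambda_{j-1}=2\ell_{k+j}$. So $\lambda_1,\dots,\lambda_k$ lie in $[e^{-O(k)},O(k)]$ and are $e^{-O(k)}$-separated, with constants that do not involve $A_3$.

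Given $X=+1$ the $L_i$ are independent. Given also their magnitudes, $L_0$ is nonnegative with probability at least $\frac12$, and every other $L_i$ takes each sign with probability at least $1/(1+e^{|L_i|})$. It follows that the LLR of $\ch x$ is within $(2k+1)\xi$ of $\lambda_j$ with probability at least $e^{-O(k^2)}$.

On an interval of the form $[e^{-O(k)},O(k)]$, the function $g(\lambda)=-\ln\tanh(\lambda/2)$ is $O(k)$, and $|g'(\lambda)|=1/\sinh\lambda$ lies between $e^{-O(k)}$ and $e^{O(k)}$. Let $u_1,\dots,u_k$ be the numbers $g(\lambda_1),\dots,g(\lambda_k)$ in increasing order. Choose $A_2$ to obtain the stated range and separation. Then choose $A_3$ so that an error of $(2k+1)\xi$ in $\lambda$ changes $g$ by at most $\epsilon^2$.
\end{IEEEproof}

\subsection{Check Node Analysis}

\begin{lemma}[Loss at a Check Node]\label{lem:loss}
Let $k$ be large and $k\ge4e^{2A_2}q$. If $\ch x_1,\dots,\ch x_k$ are rich, $d\ge k$ and $M(\yhat)\ge\theta$, then
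\[
M(\yhat)-M(\ch e)\ge e^{-O(k^3)} .
\]
\end{lemma}
\begin{IEEEproof}
For $1\le i\le k$ let $u_{i1}<\dots<u_{ik}$ be given by Lemma~\ref{lem:rich}, and let $\mathcal C_{ij}=\{T_i>0,\ |u_{ij}+\ln T_i|\le\epsilon^2\}$. For each $i$ these events are disjoint. Collect the remaining outputs into $Z_0=(Z_{k+1},\dots,Z_d)$, and let $T_0=\prod_{i>k}T_i$. Since $\E T_0^2\ge\theta$, we have $\Prob\{T_0\ge\sqrt{\theta/2}\}\ge\theta/4$. So for some $u_0\in[0,O(k)]$ the event $\mathcal C_0=\{T_0>0,\ |u_0+\ln T_0|\le\epsilon^2\}$ has probability at least $e^{-O(k)}$.

For $\bj$ in the grid $\{1,\dots,k\}^k$ put
\[
u(\bj)=u_0+\sum_{i=1}^ku_{ij_i},\qquad\mathcal C(\bj)=\mathcal C_0\cap\bigcap_{i=1}^k\mathcal C_{ij_i}.
\]
The events $\mathcal C(\bj)$ are disjoint, and each has probability at least $e^{-O(k^3)}$. On $\mathcal C(\bj)$ we have $|u(\bj)+\ln T|\le(k+1)\epsilon^2\le\epsilon/8$.

The numbers $u(\bj)$ lie in an interval of length $A_2k^2$, which is covered by at most $\epsilon^{-2}$ intervals of length $\epsilon/4$. Hence there is $u^*\in[0,O(k^2)]$ such that the set $\mathcal B=\{\bj:|u(\bj)-u^*|\le\epsilon/8\}$ has size
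\begin{equation}\label{eq:popular}
|\mathcal B|\ge\epsilon^2k^k\ge(4q)^k .
\end{equation}
Fix $s$ with $u^*\le-\ln s\le u^*+\epsilon/8$ and an admissible event $\cA$. Let $\Lambda=(T-s)_+-(T-s)1_{\cA}\ge0$. We will bound $\E\Lambda$ from below.

Independently draw $z_0$ from the law of $Z_0$ given $\mathcal C_0$, and $z_{ij}$ from the law of $Z_i$ given $\mathcal C_{ij}$. Each grid point now names an input $z(\bj)=(z_0,z_{1j_1},\dots,z_{kj_k})$. The \emph{record} of $\bj$ consists of the labels of $z_{1j_1},\dots,z_{kj_k}$ and of the pairs $(i,j_i)$ for the $\nu$ smallest priorities among these $k$ inputs. There are at most $q^kk^{2\nu}$ records. As $z_0$ is fixed, the record determines whether $z(\bj)\in\cA$.

The grid points with a given record form a product set. Indeed, $\nu$ coordinates are fixed, and each other coordinate is required only to have a given label and to come after the $\nu$ recorded inputs in priority. Call a point of a product set a \emph{corner} if each of its coordinates is the smallest or the largest one allowed. The total number of corners is at most $2^kq^kk^{2\nu}<(4q)^k$.

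By \eqref{eq:popular}, some $\bj\in\mathcal B$ is not a corner. Lowering and raising one of its coordinates, we find $\bj'$ and $\bj''$ with the same record and with $u(\bj')\le u(\bj)-\epsilon$ and $u(\bj'')\ge u(\bj)+\epsilon$. Then $T\ge se^{\epsilon/2}$ at $z(\bj')$ and $T\le se^{-\epsilon/2}$ at $z(\bj'')$. The event $\cA$ contains both of these inputs or neither. In either case $\Lambda\ge s\epsilon/4$ at one of them.

Thus $\sum_{\bj}\Lambda(z(\bj))\ge s\epsilon/4$ for every draw. Taking expectations gives $\sum_{\bj}\E[\Lambda\mid\mathcal C(\bj)]\ge s\epsilon/4$, and so $\E\Lambda\ge e^{-O(k^3)}$. This bound is uniform in $\cA$. Hence $\Psi_{\yhat}(s)-\Psi_{\ch e}(s)\ge e^{-O(k^3)}$ on an interval of values of $s$ of length at least $e^{-O(k^2)}$. Integration over $s$ proves the lemma.
\end{IEEEproof}

\section{Gap to Capacity of Min-Sum and Quantized Decoders}\label{sec:gap}
It remains to show that rich inputs cannot be avoided. The reason is a count. When $P_a$ is near $\theta$, the total unreliability of the inputs of $a$ is of order $\ln(1/\theta)=A_1k$. On the other hand, only $4k$ checks can be among the first $4k$ to send a strong message to a given variable node. Two effects could spoil this count. A message may be available but not yet delivered, and the unreliability may be spread over a great many nearly perfect inputs. We bound both effects by the losses $D_{av}=D_{av}(\infty)$ of the comparison path.

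Call a check \emph{regular} if $P_a(0)<\theta$ and $P_a(t)\ge2\theta/\mu$ for some $t$. For a regular check, let $\sigma_a$ and $\tau_a$ be the first integer times at which $P_a\ge\theta$ and $P_a\ge2\theta/\mu$, respectively. A visit changes at most one factor of $P_a$, and every factor lies in $[\mu,1]$. Therefore
\begin{equation}\label{eq:window}
\theta\le P_a(\sigma_a)<\theta/\mu,\qquad 2\theta/\mu\le P_a(\tau_a)<2\theta/\mu^2 .
\end{equation}
The \emph{weight} of an edge at a regular check is $w_{av}=1-M(\ch x_{va}(\tau_a))$. We sort these edges into three classes.
\begin{itemize}
\item The edge is \emph{light} if $w_{av}<\theta^2$.
\item It is \emph{poor} if it is not light and fewer than $4k$ of the messages $\ch y_{bv}(\sigma_a)$, $b\ne a$, are strong.
\item Otherwise it is \emph{good}. In that case $\ch x_{va}(t)$ is rich at every integer $t\in[\sigma_a,\tau_a]$.
\end{itemize}

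\begin{lemma}[Few Edges Are Light or Poor]\label{lem:count}
Let $k$ be large and put $D_v=\sum_{a\sim v}D_{av}$. The light and poor edges at a variable node $v$ have total weight at most $4k+2+103\,\theta^{-6}D_v$.
\end{lemma}
\begin{IEEEproof}
Suppose a visit to $v$ starts at time $t$ and $P_a(t)\ge\theta$. Then $M(\yhat_{av}(t))\ge\theta$ and $M(\ch y_{av}(t+1))\ge\theta/2$, so $\ch y_{av}(t+\frac12)$ is strong. Call the edge \emph{pending} at $t$ if, in addition, $\ch y_{av}(t)$ is not strong. For a pending edge, $M(\ch y_{av})$ rises by at least $\theta/8$ during $[t,t+\frac12]$, while $M(\yhat_{av})-M(\ch y_{av})$ stays at least $3\theta/8$. Hence
\begin{equation}\label{eq:pending}
D_{av}\ge\frac{3\theta}8\Big(M\big(\ch x_{va}(t+\tfrac12)\big)-M\big(\ch x_{va}(t)\big)\Big).
\end{equation}
For a regular check $a\sim v$, let $t_a$ be the start of the first visit to $v$ at or after $\sigma_a$. The messages into $v$ do not change during $[\sigma_a,t_a]$. In particular $1-M(\ch x_{va}(t_a))\ge w_{av}$.

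\emph{Light edges.} Split the light edges at $v$ into two lists, according to whether $\ch y_{av}(\sigma_a)$ is strong or not, and order each list by $\sigma_a$. A strong message has $\Bh\le e^{-\theta/8}$ by \eqref{eq:compare}. So a variable node output with $j-1$ strong inputs has $1-M\le e^{-(j-1)\theta/8}$.

For the $j$th edge of the first list, the $j-1$ preceding messages are strong at time $\sigma_a$. Hence $w_{av}\le e^{-(j-1)\theta/8}$. The $j$th edge of the second list is pending at $t_a$, and the $j-1$ preceding messages are strong at time $t_a+\frac12$. Hence \eqref{eq:pending} gives $w_{av}\le e^{-(j-1)\theta/8}+3D_{av}/\theta$. The light edges therefore have total weight at most
\[
2\sum_{j\ge0}\min\{\theta^2,e^{-j\theta/8}\}+3D_v/\theta\le1+3D_v/\theta,
\]
because the series is $O(\theta\ln(1/\theta))$.

\emph{Poor edges.} Let $r$ be the number of poor edges at $v$, and suppose that $r\ge4k+2$. Take the poor edge $av$ with the largest $\sigma_a$, and let $t=t_a$. At most $4k$ messages into $v$ are strong at time $t$. So at least $r-4k\ge2$ poor edges are pending at $t$.

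By \eqref{eq:window}, $M(\ch y_{av}(t))\le M(\yhat_{av}(\sigma_a))\le P_a(\sigma_a)/\mu\le\frac12$. Also $1-M(\ch x_{va}(t))\ge\theta^2$. By \eqref{eq:mmse}, the convolution of $\ch c$ with all messages into $v$ at time $t$ has $1-M\ge\theta^2/2$. This remains true if some of the messages are left out.

Let $bv$ be pending and let $b'v$ be another pending edge. Apply \eqref{eq:gainlower} to the improvement of $\ch y_{b'v}$, with $\ch z$ the convolution at time $t$ that leaves out $b$ and $b'$. The other messages only improve, so $M(\ch x_{vb})$ rises by at least $(\theta^2/2)^2\theta/8$ during $[t,t+\frac12]$. By \eqref{eq:pending}, $D_{bv}\ge\theta^6/100$. In all cases, then, $r\le4k+1+100\,\theta^{-6}D_v$. Since weights are at most one, the lemma follows.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}[Gap to Capacity]\label{thm:main}
Let $\ch c$ be a BMS channel that is not an erasure channel, and let $\nu\ge0$. There is a constant $A=A(\ch c,\nu)$ such that the following holds for every $q\ge2$, with $\kappa=e^{-Aq^3}$. If a $(q,\nu)$-coarse decoder on any Tanner graph has $h_2(P_b)\le\kappa$, then
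\[
R\le C-\kappa .
\]
\end{theorem}
\begin{IEEEproof}
Take $k=A_4q$, where the integer $A_4\ge4e^{2A_2}$ is large enough in terms of $\ch c$ and $\nu$. We take $A$ large enough that $\kappa\le\Ent(\ch c)\theta^6/400$, and we enlarge it once more at the end. Suppose that $h_2(P_b)\le\kappa$ and $R>C-\kappa$.

Apply Lemmas~\ref{lem:area} and~\ref{lem:path}. The left side of the area inequality is nonnegative, so $R\le C+\kappa$, and thus $m\ge n\Ent(\ch c)/2$. Since $2/\gamma_1<3$, we also have
\begin{equation}\label{eq:budget}
\sum_vD_v\le3\kappa n,\qquad\sum_a\big(P_a(0)+E_a(t)\big)\le3\kappa n\quad\text{for all large }t.
\end{equation}

\emph{At least half of the checks are regular.} From $M(\ch x_{va})\ge\mu$ and $1-M\le\ln(1/M)$ we get $E_a\ge1-P_a-\mu^{-1}P_a\ln(1/P_a)$. For large $k$ this is at least $\frac12$ whenever $P_a<2\theta/\mu$. So a check that is not regular has $P_a(0)+E_a(t)\ge\theta$ for all $t$. By \eqref{eq:budget} there are at most $3\kappa n/\theta\le m/2$ such checks.

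\emph{Many regular checks have more than $k$ good edges.} We have $1-M\ge\mu\ln(1/M)$ for $M\in[\mu,1]$. By \eqref{eq:window}, a regular check has total weight
\[
\sum_{v\sim a}w_{av}\ge\mu\ln\frac1{P_a(\tau_a)}\ge\frac{\mu A_1k}2=\frac{80k}{\Ent(\ch c)} .
\]
If it has at most $k$ good edges, then its light and poor edges weigh at least $40k/\Ent(\ch c)$. By Lemma~\ref{lem:count} and \eqref{eq:budget}, all the light and poor edges of the graph together weigh at most $5kn$. So the number of such checks is at most $n\Ent(\ch c)/8\le m/4$. This leaves at least $m/4$ regular checks with $k+1$ or more good edges.

\emph{Each of these checks incurs a loss.} Let $a$ be one of them. Consider a visit to a neighbor $v$ that starts at a time $t\in[\sigma_a,\tau_a)$. At least $k$ of the inputs $\ch x_{ua}(t)$, $u\ne v$, are rich, and $M(\yhat_{av})\ge\theta$. By \eqref{eq:update} and Lemma~\ref{lem:loss}, throughout the visit
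\[
M(\yhat_{av})-M(\ch y_{av})\ge\tfrac12\big(M(\yhat_{av})-M(\ch e_{av})\big)\ge e^{-O(k^3)} .
\]
During the visit $M(\ch x_{va})$ rises by at least as much as $P_a$ does. By \eqref{eq:window}, $P_a$ rises by at least $\theta$ over $[\sigma_a,\tau_a]$. Hence $\sum_{v\sim a}D_{av}\ge\theta e^{-O(k^3)}$.

Summing over these checks gives $\sum_vD_v\ge ne^{-O(k^3)}$. For $A$ large enough this contradicts \eqref{eq:budget}.
\end{IEEEproof}

\begin{corollary}\label{cor:dichotomy}
Fix $q\ge3$. For a BMS channel with $0<C<1$ the following are equivalent.
\begin{enumerate}[(i)]
\item The capacity is achievable by min-sum, with or without scaling, offsets and saturation.
\item The capacity is achievable by decoders with $q$ message levels.
\item The channel is an erasure channel.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}, each of (i) and (ii) implies (iii). On the BEC, BP uses three message values and coincides with min-sum, and it achieves capacity \cite{LMSS01}.
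\end{IEEEproof}

\section{Necessary Precision for Channels with Continuous Outputs}\label{sec:lower}
When the channel LLR has a density, every quantizer loses information at once, and the dependence on $q$ can be made much stronger. We show that the loss is at least that of erasing a fraction of order $q^{-2}$ of the channel outputs.

Assume that the law of $|T|$ under $\ch c$ is not singular with respect to Lebesgue measure. Then we can write $\ch c=(1-p)\ch c^{0}+p\,\ch c^{1}$ with $p>0$, where under $\ch c^1$ the variable $T$ has a density bounded by some $F$ and supported in some $[-\bar u,\bar u]$ with $\bar u<1$. Put
\[
\eta=\frac{1-\bar u^2}{768F^2q^2},\qquad\ch c'=\ch c-p\eta\,\ch c^1+p\eta\,\Delta_0 .
\]
Since $F\ge\frac12$ we have $\eta<1$. So $\ch c'$ is a BMS channel, with capacity $C-p\eta\Info(\ch c^1)$.

\begin{lemma}[Quantization versus Erasure]\label{lem:erase}
Let $\ch w$ be a BMS channel. If the message $\ch m$ is a symmetric function of the outputs of $\ch c$ and $\ch w$ that takes at most $q$ values, then $\ch c'\vc\ch w\gen\ch m$.
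\end{lemma}
\begin{IEEEproof}
Fix a BMS channel $\ch z$. Let $T$ be the posterior mean given the outputs of $\ch c$, $\ch w$ and $\ch z$. Let $T'$ be the posterior mean given the outputs of $\ch m$ and $\ch z$. Then
\[
M(\ch c\vc\ch w\vc\ch z)-M(\ch m\vc\ch z)=\E(T-T')^2 .
\]
Condition on the outputs of $\ch w$ and $\ch z$, with posterior mean $S\in(-1,1)$, and on the use of the component $\ch c^1$. Now $T'$ takes at most $q$ values. We have $T=(S+U)/(1+SU)$, where $U$ is the posterior mean from the channel output alone. The conditioning multiplies the density of $U$ by $1+SU\le2$, and $dT/dU\ge(1-S^2)/4$. So the density of $T$ is at most $F'=8F/(1-S^2)$. The conditional mean of $(T-T')^2$ is therefore at least
\[
\int_0^{1/(2qF')}2x(1-2qF'x)\,dx=\frac1{12q^2F'^2}=\frac{(1-S^2)^2}{768F^2q^2}.
\]
Thus $\E(T-T')^2\ge p\eta N(\ch w\vc\ch z)/(1-\bar u^2)$. On the other hand, \eqref{eq:gain} gives
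\[
M(\ch c\vc\ch w\vc\ch z)-M(\ch c'\vc\ch w\vc\ch z)=p\eta\big(M(\ch c^1\vc\ch w\vc\ch z)-M(\ch w\vc\ch z)\big)\le\frac{p\eta N(\ch w\vc\ch z)}{1-\bar u^2}.
\]
Comparing the two bounds proves the lemma.
\end{IEEEproof}

\begin{theorem}[Lower Bound on Precision]\label{thm:lower}
Suppose that the law of the LLR of $\ch c$ has a nonzero absolutely continuous part. There is a constant $a_0=a_0(\ch c)>0$ such that, on every Tanner graph, every decoder whose variable-to-check messages take at most $q$ values satisfies
\[
R\le C-\frac{a_0}{q^2}+2\sqrt{\frac{P_b}{1-M(\ch c)}}\,.
\]
\end{theorem}
\begin{IEEEproof}
Run density evolution for BP on $G$ with the channel $\ch c'$. Its messages improve with the iteration. By induction, its messages in round $\ell$ are less noisy than all messages of the decoder, on the same directed edge, in rounds up to $\ell$. The induction uses Lemma~\ref{lem:erase} at variable nodes, data processing at check nodes, and the preservation of $\gen$ by both convolutions.

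Let $\ch w_v$ be the convolution of the check messages used in the decision at $v$, and let $\ch w_v'\gen\ch w_v$ be the convolution of the final BP messages into $v$. Let $\pi_v$ be the error probability of the decision. By \eqref{eq:compare} and \eqref{eq:mmse},
\[
4\pi_v\ge1-M(\ch c\vc\ch w_v)\ge(1-M(\ch c))(1-M(\ch w_v'))\ge(1-M(\ch c))\,\Ent(\ch c'\vc\ch w_v')^2 .
\]
Lemma~\ref{lem:area}, applied to BP on $\ch c'$, gives $R\le\Info(\ch c')+\frac1n\sum_v\Ent(\ch c'\vc\ch w_v')$. The theorem follows from the concavity of the square root.
\end{IEEEproof}

\section{Saturated and Quantized Belief Propagation Near Capacity}\label{sec:upper}
We now show that the exponent in Theorem~\ref{thm:lower} is correct. In this section we assume that $0<C<1$ and that $\ch c$ satisfies
\begin{equation}\label{eq:chi}
\chi=1+2\E\big[e^{|L|};\,|L|<\infty\big]<\infty .
\end{equation}
This holds for the Gaussian channel and for every channel with finitely many outputs.

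\subsection{Quantization and Saturation as Channel Noise}
Fix a step $\omega\le\frac12$ and a saturation level $K$ that is a multiple of $\omega$. The channel $Q\ch a$ reveals which of the cells $\{0\}$, $\pm((j-1)\omega,j\omega]$ for $j\ge1$, $\{+\infty\}$ and $\{-\infty\}$ contains the LLR of $\ch a$. The LLR of a cell lies in that cell. The channel $S_K\ch a$ merges all outputs with $L>K$ into one symbol, and all outputs with $L<-K$ into another. The channel $QS_K\ch a=S_KQ\ch a$ has at most $2K/\omega+3$ outputs.

Let $\ch b_0$ be the BSC with LLR magnitude $K$. The two merged symbols form a BSC that dominates $\ch b_0$. Treating the parts $|L|\le K$ and $|L|>K$ of $\ch a$ separately, we obtain
\begin{equation}\label{eq:sat}
S_K\ch a\ged\ch b_0\cc\ch a .
\end{equation}
So saturation is no worse than noise at the check nodes. The next lemma shows that quantization is no worse than erasures on the channel.

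\begin{lemma}\label{lem:quant}
For $f\in[0,1)$ let $\ch c_0=(1-f)\ch c+f\Delta_\infty$, and let $\ch c_\eta=(1-\eta)\ch c_0+\eta\Delta_0$. Put $\beta=\chi\omega^2/M(\ch c)$. For every BMS channel $\ch w$ and every $\eta\in[0,1-\beta]$,
\[
Q(\ch c_\eta\vc\ch w)\gen\ch c_{\eta+\beta}\vc\ch w\qquad\text{and}\qquad\ch c_\eta\vc Q\ch w\gen\ch c_{\eta+\beta}\vc\ch w .
\]
\end{lemma}
\begin{IEEEproof}
Fix $\ch z$, and let $T$ be the posterior mean for $\ch c_\eta\vc\ch w\vc\ch z$. Either quantization moves the total LLR by at most $\omega$. Since $dT/dL=(1-T^2)/2$ and $|d\ln(1-T^2)/dL|\le1$, it moves $T$ by at most $\omega(1-T^2)$. So it lowers $M$ by at most $\omega^2N(\ch c_\eta\vc\ch w\vc\ch z)$.

Given magnitudes $U<1$ for $\ch c_\eta$ and $S$ for $\ch w\vc\ch z$, the mean of $(1-T^2)^2$ is
\[
\sum_\pm\frac{(1-S^2)^2(1-U^2)^2}{2(1\pm SU)^3}\le2\,\frac{1+U}{1-U}\,(1-S^2)^2 .
\]
For $U=1$ it is zero. As $(1+U)/(1-U)$ is the exponential of the LLR magnitude, quantization lowers $M$ by at most $\chi\omega^2N(\ch w\vc\ch z)$. By \eqref{eq:gainlower}, raising $\eta$ by $\beta$ lowers $M$ by
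\[
\beta\big(M(\ch c_0\vc\ch w\vc\ch z)-M(\ch w\vc\ch z)\big)\ge\beta M(\ch c)N(\ch w\vc\ch z)=\chi\omega^2N(\ch w\vc\ch z).
\]
This proves both claims.
\end{IEEEproof}

\subsection{Coupled Codes with Noisy Check Nodes}
For BMS channels $\ch c'$ and $\ch b$, consider the following recursion on the integers, started from $\ch y_j=\Delta_0$. We set $\ch x_i=\Delta_\infty$ for $i\le0$, and
\begin{equation}\label{eq:coupled}
\ch x_i=\ch c'\vc\ybar_i^{\vc(d_l-1)}\ \ (i\ge1),\qquad
\ch y_j=\ch b\cc\xbar_j^{\cc(d_r-1)},\qquad
\ybar_i=\frac1W\sum_{h=0}^{W-1}\ch y_{i+h},\qquad
\xbar_j=\frac1W\sum_{h=0}^{W-1}\ch x_{j-h}.
\end{equation}
This is density evolution for a one-sided coupled chain in which each parity is seen through $\ch b$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:coupled}
Let $\rho\ge1$ be an integer and $0<\delta\le\frac12$. Let $d_l\ge1+(8\rho)^4\ln(4/\delta)$ be even, $d_r=\rho d_l$ and $W\ge8\rho d_r^2/\delta$. Suppose that $\rho\Ent(\ch c')\le1-3\delta/4$ and $\Ent(\ch b)\le\delta/4$. Then \eqref{eq:coupled} converges, and the limit satisfies $1-M(\ch x_i)\le2^{-(d_l-1)/2}$ for every $i$.
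\end{lemma}

\begin{theorem}[Upper Bound on Precision]\label{thm:upper}
Assume \eqref{eq:chi}. For all small $\delta>0$, the rate $C-2\delta$ is achievable by decoders all of whose messages take
\[
q=O\big(\delta^{-1/2}\ln^{3/2}(1/\delta)\big)
\]
values. The saturation level and the node degrees are $O(\ln(1/\delta))$. The implied constants depend only on $\ch c$.
\end{theorem}
\begin{IEEEproof}
\emph{The code.} Let $\rho=\lceil1/\Ent(\ch c)\rceil$, and define $f$ by $\rho(1-f)\Ent(\ch c)=1-\delta$. Take the smallest $d_l$, $d_r$ and $W$ allowed in Lemma~\ref{lem:coupled}. Use the coupled $(d_l,d_r)$-regular ensemble of \cite{KRU13}, with window $W$ and variable positions $1,\dots,J$. Shorten each variable node independently with probability $f$. In density evolution this replaces $\ch c$ by $\ch c_0$. As the number of nodes per position and then $J$ tend to infinity, the design rate tends to
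\[
1-\frac1{\rho(1-f)}=1-\frac{\Ent(\ch c)}{1-\delta}>C-2\delta .
\]
Fix $J$ so that the design rate exceeds $C-2\delta$.

\emph{The decoder.} Choose $\omega$ so that $\rho d_l\beta=\delta/4$. Let $K$ be the least multiple of $\omega$ with $K\ge2\ln(8d_r/\delta)$. Then $q=2K/\omega+3$ has the stated order. A node converts each incoming symbol to its LLR, using a table computed by density evolution for the round and for the position of the sender. It then applies the BP rule and sends the cell of the result under $S_KQ$. Shortened nodes are removed from the graph, and each check node supplies their constant messages itself.

\emph{Comparison.} Let $\ch c'=\ch c_{d_l\beta}$ and $\ch b=\ch b_0^{\cc d_r}$. Then $\rho\Ent(\ch c')\le1-3\delta/4$ and $\Ent(\ch b)\le d_r\Bh(\ch b_0)\le2d_re^{-K/2}\le\delta/4$. We claim that in every round:
\begin{itemize}
\item the variable message at position $i$ is less noisy than $\ch b_0\cc\ch x_i$;
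\item the check output at position $j$, after $S_K$ and before $Q$, is less noisy than $\ch y_j$.
\end{itemize}
Here $\ch x_i$ and $\ch y_j$ are the iterates of \eqref{eq:coupled}. At a variable node the induction step uses \eqref{eq:sat}, then the first part of Lemma~\ref{lem:quant} once, and then the second part for each of the $d_l-1$ inputs. At a check node, the inputs contribute $d_r-1$ factors $\ch b_0$ and \eqref{eq:sat} contributes one more. Outside positions $1,\dots,J$ the variable messages are perfect, so the claim is trivial there.

Let $\pi$ be the largest probability, over the positions and with the all-plus word sent, that a variable message is not positive. By \eqref{eq:compare} and Lemma~\ref{lem:coupled}, after finitely many rounds and for small $\delta$,
\[
\pi\le4e^{-K}+2\cdot2^{-(d_l-1)/2}\le\frac1{32d_r^2}.
\]

\emph{Removing the remaining errors.} From this round on, use only the signs of the messages, in $\{-1,0,1\}$. A check node sends the product of its inputs. A variable node sends the sign of the sum of its $d_l-1$ inputs, which is positive unless at least $d_l/2$ of them are not positive. One round therefore replaces $\pi$ by at most $(4d_r\pi)^{d_l/2}\le(4d_r\pi)^2\le\pi/2$. Deciding each bit by the same rule gives $P_b\to0$.
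\end{IEEEproof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give the following.

\begin{corollary}[Optimal Precision on the Gaussian Channel]
Fix a binary-input Gaussian channel, and let $R^*(q)$ be the supremum of the rates achievable with $q$ message levels. There are positive constants $a_0$ and $a_1$ such that, for all $q\ge2$,
\[
\frac{a_0}{q^2}\le C-R^*(q)\le\frac{a_1\ln^3q}{q^2}.
\]
The least number of bits per message that permits a gap $\delta$ is $\frac12\log_2(1/\delta)+O(\log\log(1/\delta))$.
\end{corollary}

\section{Conclusions and Outlook}
Within the standard model of message passing on unpunctured LDPC graphs, no code design makes up for min-sum decoding or for a fixed message precision, unless the channel is an erasure channel. The area inequality explains why. Near capacity, almost every parity must start out nearly unpredictable and end up predictable. On the way, many check nodes must combine a large number of inputs with varied reliabilities. The information that a coarse rule discards at that stage is paid for in rate. On the Gaussian channel, the best attainable gap with $b$ bits per message is $4^{-b}$ up to a factor polynomial in $b$.

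The converses concern the design rate and the regime of density evolution. They assume single parity checks and nodes that use one message from each edge. Some assumptions of this kind are needed. A node with enough memory can send a precise message one bit at a time, and a single generalized constraint node can hold an entire capacity-approaching code.

\subsection*{Future Directions}
The constant $\kappa$ in Theorem~\ref{thm:main} is extremely small. It shows that min-sum has a gap but does not account for the size of the gaps observed in \cite{BRU07}. Finding the best rate achievable by min-sum remains open.

For the BSC our bounds do not match. The required number of bits lies between $\frac13\log_2\ln(1/\delta)-O(1)$ and $(\frac12+o(1))\log_2(1/\delta)$. Closing this range will probably require following the spread of reliabilities through many layers of the graph, where we have used only one.

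It would also be useful to extend Theorem~\ref{thm:main} to punctured nodes. Our proof uses the channel observation at every variable node, both in \eqref{eq:soft} and in \eqref{eq:window}.

\appendices
\section{Threshold Saturation with Noisy Checks -- Lemma~\ref{lem:coupled}}
By induction, the iterates of \eqref{eq:coupled} improve with the round and degrade with the position. Monotone sequences of channels converge, and the convolutions and functionals are continuous \cite[Sec.~II]{KYMP14}. So the recursion has a limit, again denoted by $(\ch x_i,\ch y_j)$, which is a fixed point and degrades with the position. As the position tends to infinity it converges to a pair $(\ch x,\ch y)$ with
\[
\ch x=\ch c'\vc\ch y^{\vc(d_l-1)},\qquad\ch y=\ch b\cc\ch x^{\cc(d_r-1)} .
\]
Since $\ch x_i\ged\ch x$, it suffices to bound $1-M(\ch x)$.

Let $g_h=\Ent(\ch c'\vc\ch y^{\vc h})$. By \eqref{eq:duality}, $g_{h-1}-g_h=\langle\Delta_\infty-\ch c'\vc\ch y^{\vc(h-1)},\ch y\rangle$. This is nonnegative and nonincreasing in $h$. Put $\Gamma=g_{d_l}+d_l(g_{d_l-1}-g_{d_l})$. We first show that
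\begin{equation}\label{eq:balance}
\Info(\ch y)\ge1-\rho\Gamma-\delta/2 .
\end{equation}

Let $V_i=\Ent(\ch c'\vc\ybar_i^{\vc d_l})$. Changing one factor at a time gives, for $i\ge1$,
\[
V_i-V_{i-1}=\sum_{h=0}^{d_l-1}\big\langle\Delta_\infty-\ch c'\vc\ybar_i^{\vc h}\vc\ybar_{i-1}^{\vc(d_l-1-h)},\ \ybar_{i-1}-\ybar_i\big\rangle .
\]
The channels $\ybar_{i-1}$ and $\ybar_i$ are within $1/W$ in total variation. So each convolution in this sum has all its moments within $d_l/W$ of those of $\ch x_i$. The moments of $\ybar_{i-1}-\ybar_i$ are nonnegative, and each has sum at most one over $i$. Summing over $i$ gives
\begin{equation}\label{eq:varsum}
g_{d_l}\ge d_l\sum_{i\ge1}\langle\Delta_\infty-\ch x_i,\ybar_{i-1}-\ybar_i\rangle-\frac{d_l^2}W .
\end{equation}
Apply the same argument to $\Info(\ch b\cc\xbar_j^{\cc d_r})$, which decreases from $\Info(\ch b)$ at $j=0$ to $\Info(\ch x\cc\ch y)\le\Info(\ch y)$. We obtain
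\begin{equation}\label{eq:checksum}
\Info(\ch b)-\Info(\ch y)\le d_r\Sigma+\frac{d_r^2}W,\qquad\Sigma=\sum_{j\ge0}\langle\xbar_j-\xbar_{j+1},\ch y_j\rangle .
\end{equation}
Summation by parts, with $\ch x_0=\Delta_\infty$, shows that the sum in \eqref{eq:varsum} equals
\[
\sum_{i\ge0}\langle\ch x_i-\ch x_{i+1},\ybar_i\rangle-\langle\Delta_\infty-\ch x,\ch y\rangle=\Sigma-(g_{d_l-1}-g_{d_l}).
\]
Here we moved the window average from $\ch y$ to $\ch x$. Hence $\Gamma\ge d_l\Sigma-d_l^2/W$. Together with \eqref{eq:checksum} this gives $\Info(\ch y)\ge\Info(\ch b)-\rho\Gamma-2d_r^2/W$, and \eqref{eq:balance} follows.

We use \eqref{eq:balance} twice. First, the convexity of $g_h$ gives $\Gamma\le g_0=\Ent(\ch c')$, so $\Info(\ch y)\ge\delta/4$. Then $M(\ch x)^{d_r-1}\ge M(\ch y)\ge\Info(\ch y)\ge\delta/4$, and therefore
\[
1-M(\ch x)\le\frac{\ln(4/\delta)}{d_r-1}\le(8\rho)^{-4}.
\]
Second, convexity also gives $\Gamma\le2g_{d_l/2}$. By \eqref{eq:compare},
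\[
\Gamma\le2\Bh(\ch c')\Bh(\ch y)^{d_l/2}\le2\sqrt{\Bh(\ch x)}\le2(1-M(\ch x))^{1/4}\le\frac1{4\rho}.
\]
Now \eqref{eq:balance} yields $M(\ch y)\ge\Info(\ch y)\ge\frac12$, so $\Bh(\ch y)\le2^{-1/2}$. We conclude that $1-M(\ch x)\le\Bh(\ch x)\le2^{-(d_l-1)/2}$.\hfill$\blacksquare$

\end{document}
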